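# The local energy model of the glass transition beyond mean field: crossover, barriers and mobile droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junier's local energy model has a mean-field glass transition at a temperature $T_d$, which was expected to become a crossover in finite dimension. We prove this with bounds that hold on every graph of connectivity $z$. The relaxation time grows as $(T-T_d)^{-\nu}$, is of order $z^{\nu/2}$ in a window of width $z^{-1/2}$, and is activated below that window. We compute the barrier exactly at large $z$, for the fully connected system and for the high-dimensional hypercubic lattice. In fixed dimension with long-range neighborhoods the barrier is strictly lower, because of rare mobile droplets. We also show that the aging of the mean-field model is transient.

---

In mean-field glasses such as the $p$-spin model, the dynamics arrests when the equilibrium energy reaches a threshold [1]. In finite dimension this arrest is believed to become a crossover to activated motion. A field theory attributes the crossover to fluctuations of the distance to the transition [2,3], and recent simulations support it [4]. A facilitated lattice model with a tunable avoided transition has been studied numerically [5]. Rigorous work on kinetically constrained models [6–8] mostly treats a fixed constraint at low temperature. We know of no published proof that follows a relaxation time through the crossover and identifies the barrier below it.

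Junier [9] built a threshold directly into the dynamics of a set of local energies. From simulations and an expansion of the master equation, he reported two-step relaxation, a time scale $(T-T_d)^{-\nu}$, and aging below $T_d$. He also proposed a finite-dimensional version, expecting a crossover and an important role for dynamical heterogeneities.

This Letter proves both expectations in quantitative form, in Eqs. (11), (14) and (15). It then determines the long-time limit of the mean-field quench, Eq. (17), which differs from the one suggested in [9].

Each site $i$ of a $z$-regular graph carries an energy $e_i$ and a spin $s_i=\pm1$. At unit rate it proposes
$$e'=-\alpha e_i+\sqrt{\delta/2}\,\xi,\qquad \alpha=\sqrt{1-\delta},$$
with $\xi$ a standard Gaussian. The move is accepted with the Metropolis probability at inverse temperature $\beta$, and $s_i$ flips upon acceptance. The mobility is
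$$\delta=\delta_i=\Delta(\epsilon_i),\qquad \Delta(\epsilon)=\min\{1,(1-\epsilon/e_d)_+^{\nu}\},\qquad \epsilon_i=\frac1z\sum_{j\sim i}e_j, \tag{1}$$
where $e_d<0$ and $\nu>0$. The cap at 1 matters only for $\epsilon>0$. The complete graph gives the original model, with each site omitted from its own average.

Since $\delta_i$ does not involve site $i$, detailed balance holds with a product measure. Each $e_i$ is Gaussian with mean $-\beta/2$ and variance $1/2$, so $\beta_d=1/T_d=2|e_d|$. The variable $y=se$ has law $\mu$, the mean spin at given $y$ is $m(y)$, and we set
$$\mu(dy)\propto e^{-y^2}\cosh(\beta y)\,dy,\qquad m(y)=-\tanh\beta y,\qquad q=\int m^2d\mu. \tag{2}$$
The equilibrium autocorrelation $C(t)=\langle s_0(0)s_0(t)\rangle$ is decreasing. We define the relaxation time by $C(\tau)=q/2$.

We work on finite graphs. The estimates pass to $\mathbb Z^d$ as a limit of tori, since the rates are bounded and of finite range. Brackets and $\|\cdot\|$ denote the equilibrium mean and $L^2$ norm. The positive constants $c,K$ never depend on $z$ or on the system size.

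## Fast and slow variables

Consider one site at fixed $\delta$, with generator $L_\delta$. A move sends $(y,s)$ to $(y',-s)$, where $y'=\alpha y+\sqrt{\delta/2}\,\xi$. This Gaussian kernel $Q_\delta$ is reversible for the normalized density $\rho\propto e^{-y^2}$. At $\delta=0$, $y$ is frozen and the spin relaxes to $m(y)$ at rate $r(y)=1+e^{-2\beta|y|}$.

With $Z=e^{\beta^2/4}$, the Dirichlet form $D_\delta(g)=-\langle gL_\delta g\rangle$ is
$$D_\delta(g)=\frac1{4Z}\sum_s\iint\rho(y)\,dy\,Q_\delta(y,dy')\,e^{-\beta\max(sy,-sy')}\,[g(y',-s)-g(y,s)]^2 .$$
Let $\Pi$ average over $s$ at fixed $y$. Let $\mathrm{Var}_R$ be the equilibrium variance conditioned on $|y|\le R$, where $R\ge1$ and $\mu(|y|\le R)\ge1/2$. Uniformly in $\delta\in[0,1]$,
$$\|g-\Pi g\|^2\le2e^\beta D_\delta(g), \tag{3}$$
$$\delta\,\mathrm{Var}_R\,g\le K_RD_\delta(g), \tag{4}$$
$$D_\delta(f)\le K\delta\,\mathrm{Lip}(f)^2\quad\text{for } f=f(y). \tag{5}$$
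Equation (3) says that the spin is fast for every $\delta$, even though it never flips at fixed $y$ when $\delta>0$.

To prove these bounds, write $g=g_0(y)+sg_1(y)$, $\omega=e^{-\beta|y|}$ and $W=\min(\omega,\omega')$, with primes denoting values at $y'$. The exponential weight is at least $W$. Summing over $s$,
$$D_\delta(g)\ge\frac1{2Z}\iint\rho\,Q_\delta W\,\big[(g_0'-g_0)^2+(g_1'+g_1)^2\big].$$
The operator $Q_\delta$ has eigenvalues $\alpha^k\ge0$, and $W=\int_0^1 1_{\omega>u}1_{\omega'>u}\,du$. Hence $\iint\rho Q_\delta Wg_1g_1'\ge0$.

Next, $|y'|\le|y|+|\xi|/\sqrt2$, so Jensen's inequality gives $\int Q_\delta(y,dy')W\ge e^{-\beta}\omega$. Therefore $D_\delta(g)\ge e^{-\beta}Z^{-1}\int\rho\,\omega g_1^2$. Since $\|g-\Pi g\|^2=Z^{-1}\int\rho g_1^2/\cosh\beta y$, this proves (3). It also controls the contribution of $g_1$ to (4).

For $g_0$, note that $\rho Q_\delta W$ has density at least $\delta^{-1/2}/K_R$ when $y,y'\in[-R,R]$ and $|y-y'|\le\sqrt\delta$. Join any two points of $[-R,R]$ by $n=\lceil2R/\sqrt\delta\rceil$ equal steps. The map from the endpoints to a given step has Jacobian $1/n$. By Cauchy–Schwarz,
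$$\iint_{[-R,R]^2}(g_0-g_0')^2\,dy\,dy'\le K_Rn^3\sqrt\delta\,D_\delta(g),$$
which gives (4). Finally, (5) follows from $\langle(y'-y)^2\rangle\le K\delta$.

## Correlation functions

Two averages of the mobility control the relaxation. One is $\bar\delta=\langle\delta_0\rangle$. The other is $\hat\delta_i=\langle\delta_i\,|\,y\rangle$, in which all the $y_j$ are held fixed. On every graph, and for $0<\zeta\le1$,
$$|C(t)-q|\le K\big[t^{-1/2}+(t\bar\delta)^{1/2}\big], \tag{6}$$
$$C(t)\le\mu(|y|>R)+P(\hat\delta_0<\zeta)+K_R(\zeta t)^{-1/2}. \tag{7}$$
Thus $C$ has a plateau at $q$ for $1\ll t\ll1/\bar\delta$, and $\tau\ge c/\bar\delta$. Moreover, $\tau\le K/\zeta$ whenever $P(\hat\delta_0<\zeta)\le q/8$.

Let $\mathcal L$ be the full generator and $\mathcal D$ its Dirichlet form, which is the sum over sites of the averaged forms $D_{\delta_i}$. For a function $g$, let $\bar g=\langle g\,|\,y\rangle$. Given $y$, the spins are independent. The variance of a function of independent variables is at most the sum of its mean one-variable variances (the Efron–Stein inequality [10]). Hence (3) gives $\|g-\bar g\|^2\le K\mathcal D(g)$.

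Apply (4) at site $i$ and use
$$\mathrm{Var}_R^{(i)}\bar g\le2\,\mathrm{Var}_R^{(i)}g+2\,\mathrm{Var}_R^{(i)}(g-\bar g).$$
As $\delta_i\le1$, we get $\langle\delta_i\mathrm{Var}_R^{(i)}\bar g\rangle\le K_R\mathcal D(g)$. This variance depends only on $y$, so $\delta_i$ may be replaced by $\hat\delta_i$.

Now fix $g=e^{t\mathcal L}s_0$, for which $|g|\le1$ and $\mathcal D(g)\le1/t$. With $m_0=m(y_0)$, we obtain
$$\langle\hat\delta_i\,\mathrm{Var}_R^{(i)}\bar g\rangle\le K_R/t\quad\text{for every }i, \tag{8}$$
$$C(t)\le\langle m_0\bar g\rangle+Kt^{-1/2}. \tag{9}$$
Since $m$ is odd, $\langle m_0\bar g\rangle\le\mu(|y|>R)+\langle(\mathrm{Var}_R^{(0)}\bar g)^{1/2}\rangle$. Splitting according to whether $\hat\delta_0<\zeta$ proves (7). Also $\langle m_0\bar g\rangle\le\sqrt{qC(2t)}\le(q+C(t))/2$, which proves the upper half of (6).

For lower bounds take $F=m_01_{\mathcal G}$, where $\mathcal G$ is an event depending only on $y$. Then $\langle s_0F\rangle=\|F\|^2$, and the spectral theorem gives $\|F-e^{t\mathcal L/2}F\|^2\le t\mathcal D(F)$. Testing $e^{t\mathcal L/2}s_0$ against $F$ yields
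$$\sqrt{C(t)}\ge\|F\|-\frac{\sqrt{t\mathcal D(F)}}{\|F\|}. \tag{10}$$
With $F=m_0$ and (5), this completes (6). More generally, $\tau\ge c/\mathcal D(F)$ whenever $P(\mathcal G)$ is close to 1.

## Rounding of the transition

Let $w=(\beta_d-\beta)_++z^{-1/2}$. On every $z$-regular graph, uniformly for $\beta$ in a compact subset of $(0,\infty)$,
$$\boxed{\,c\,w^{-\nu}e^{z(\beta-\beta_d)_+^2/4}\le\tau\le K\,w^{-\nu}e^{Kz(\beta-\beta_d)_+^2}\,} \tag{11}$$
The power law of [9] therefore holds for $T-T_d\gg z^{-1/2}$, and $\tau\asymp z^{\nu/2}$ for $|T-T_d|\lesssim z^{-1/2}$. At finite $z$, $\tau$ is finite at every positive temperature.

For the lower bound, $\epsilon_0-e_d$ is Gaussian with mean $(\beta_d-\beta)/2$ and variance $1/(2z)$. Hence $\bar\delta\le Kw^\nu e^{-z(\beta-\beta_d)_+^2/4}$.

For the upper bound we estimate $\hat\delta_i$ by giving the neighboring spins another inverse temperature $b\in[0,\beta]$, at fixed $y$. Put
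$$\psi_b(y)=\ln\frac{\cosh by}{\cosh\beta y}.$$
A neighbor then has mean energy $-y\tanh by$ and relative entropy
$$k_b(y)=-(\beta-b)\,y\tanh by-\psi_b(y)\le(\beta-b)^2y^2/2.$$
Let $M_b$, $H_b$ and $V$ be the averages of $-y_j\tanh by_j$, $k_b(y_j)$ and $y_j^2$ over the neighbors of $i$.

Suppose $M_b\ge e_d+2a$ with $a>0$, and $p=1-V/(za^2)>0$. By Chebyshev's inequality, the event $E=\{\epsilon_i\ge e_d+a\}$ has modified probability $P'(E)\ge p$. The relative entropy satisfies $zH_b\ge-P'(E)\ln P(E\,|\,y)-\ln2$. Hence
$$\hat\delta_i\ge\Delta(e_d+a)\exp\big[-(zH_b+\ln2)/p\big]. \tag{12}$$

Take $a=(\beta_d-\beta)_+/8+A/\sqrt z$ with $A$ a large constant. Suppose first that $z\ge(24A/\beta_d)^2$, so that $e_d+3a\le0$. As $b$ goes from $0$ to $\beta$, $\langle M_b\rangle$ decreases from $0$ to $-\beta/2$, with slope at most $-c$. We can therefore choose $b$ such that
$$\langle M_b\rangle\ge e_d+3a,\qquad \beta-b\le K\big[A/\sqrt z+(\beta-\beta_d)_+\big].$$
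By the Markov and Chebyshev inequalities, with probability at least $1-q/8$ we have $V\le K$, $M_b\ge e_d+2a$ and $p\ge1/2$. Then (12) gives $\hat\delta_0\ge cw^\nu e^{-Kz(\beta-\beta_d)_+^2}$, as required.

For the remaining bounded values of $z$, note that $\delta_0=1$ when all neighboring energies are positive. Thus $\hat\delta_0\ge\prod_{j\sim0}(1+e^{2\beta|y_j|})^{-1}$, which exceeds a positive constant with probability $1-q/8$. This proves (11).

## The mean-field barrier

Fix $T<T_d$ and define
$$I=\max_b\Big[(\beta-b)e_d-\int\psi_b\,d\mu\Big]. \tag{13}$$
The bracket is concave in $b$. Its maximizer $b_*\in(0,\beta)$ solves $\int y\tanh(b_*y)\,d\mu=|e_d|$. As $z\to\infty$, every sequence of graphs satisfies $\limsup z^{-1}\ln\tau\le I$. Moreover,
$$\boxed{\,\lim z^{-1}\ln\tau=I\,} \tag{14}$$
in each of two cases:

- for graphs with $e^{o(z)}$ sites, including the complete graph;
- for the nearest-neighbor lattice $\mathbb Z^d$, with $z=2d\to\infty$.

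Near $T_d$, $I\simeq(\beta-\beta_d)^2/(8v)$, where $v=\int y^2(1-m^2)\,d\mu<1/2$ is the part of the energy variance due to the spins. The barrier thus exceeds the static estimate $(\beta-\beta_d)^2/4$, because the slow variables have no time to fluctuate.

For the upper bound, use (12) with $b<b_*$ and $3a=\langle M_b\rangle-e_d$. By the law of large numbers, $p\to1$ and $H_b\to\langle H_b\rangle$. Finally, $\langle H_b\rangle\to I$ as $b\uparrow b_*$.

For the lower bounds, write $\psi=\psi_{b_*}\le0$ and $\bar\psi=\int\psi\,d\mu$. Fix $\eta>0$, and choose $B$ so that $\tilde\psi=\max(\psi,-B)$ has mean at most $\bar\psi+\eta$. Call a site $i$ *calm* if
$$\sum_{j\sim i}\tilde\psi(y_j)\le z(\bar\psi+3\eta).$$
This condition does not involve $y_i$. Since $\langle e^{(\beta-b_*)e_j}\,|\,y\rangle=e^{\psi(y_j)}$, a calm site has $P(\delta_i>0\,|\,y)\le e^{-z(I-3\eta)}$.

We use Hoeffding's inequality [10]: a sum of independent variables with ranges $B_j$ exceeds its mean by $x$ with probability at most $\exp(-2x^2/\sum B_j^2)$. In particular, a site fails to be calm with probability at most $e^{-cz}$.

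*Graphs with $N=e^{o(z)}$ sites.* Let $\mathcal G$ be the event that all sites are calm, so that $P(\mathcal G)\to1$. A move at $i$ can change $F=m_01_{\mathcal G}$ only if $i$ is calm and $\delta_i>0$. Hence $\mathcal D(F)\le2Ne^{-z(I-3\eta)}$. Apply (10) and let $\eta\to0$.

*The hypercubic lattice.* Here we use a recursive test function, in the spirit of the bootstrap arguments for constrained models [8]. Fix an even $n$ with $n\eta^2/(2B^2)>I$, and let $|i|$ be the graph distance to the origin. Declare all sites with $|i|=n$ *locked*. Moving inward, declare $i$ locked if
$$\sum_{\substack{j\sim i,\ |j|=|i|+1\\ j\ \text{locked}}}\tilde\psi(y_j)\le z(\bar\psi+3\eta).$$
As $\tilde\psi\le0$, locked sites with $|i|<n$ are calm. Let $\mathcal G$ be the event that the origin is locked.

Call $i$ *warm* if $\sum_{j\sim i}\tilde\psi(y_j)>z(\bar\psi+2\eta)$. Let $\Omega$ be the event that fewer than $n/2$ sites with $|i|<n$ are warm. Two sites share at most two neighbors. Hoeffding's inequality, applied to the total sum for $n/2$ given sites, then bounds the probability that all are warm by $e^{-nz\eta^2/(2B^2)}$ when $z\ge n$. There are polynomially many choices of these sites, so $P(\Omega^c)\le e^{-zI}$ for large $z$.

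On $\Omega$, every unlocked site is warm. Indeed, a site with $|i|<n$ has fewer than $n$ inner neighbors and, by inward induction, fewer than $n/2$ unlocked outer neighbors. Omitting them raises its sum by at most $3nB/2\le z\eta$. It follows that $P(\mathcal G)\to1$.

A move at $|i|<n$ changes $F$ only if $i$ is locked and $\delta_i>0$. A move at $|i|=n$ changes $F$ only by changing the status of a site at each of the $n$ smaller distances. In that case at least $n/2$ sites are unlocked either before or after the move, so one of the two configurations lies outside $\Omega$. By reversibility, such moves have equilibrium rate at most $2P(\Omega^c)$ per site.

Hence $\mathcal D(F)\le Kz^ne^{-z(I-3\eta)}$, and (10) completes the proof of (14).

## Mobile droplets

Now fix $d\ge1$ and $T<T_d$. Join two sites of $\mathbb Z^d$ when $0<\|i-j\|_\infty\le\ell$, so that $z=(2\ell+1)^d-1$, and let $\ell\to\infty$. On a torus of side $e^{o(z)}$, Eq. (14) applies. On $\mathbb Z^d$, and on tori of side at least $e^{\vartheta z}$ for any fixed $\vartheta>0$, we have instead
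$$\boxed{\,\limsup z^{-1}\ln\tau<I\,} \tag{15}$$
The long-range limit of the infinite system therefore does not recover the mean-field barrier, and the finite-size effect persists over all subexponential lengths.

The reason is that a weakly heated droplet costs an entropy quadratic in the heating, while it lowers the barrier linearly. We carry such a droplet to the origin by the path method of [6,7]. A slowing down of systems too small to contain a mobile defect was argued for in [5].

Choose $\varphi$ supported in $[-1,1]$, with
$$|\varphi|\le1,\qquad \int\varphi\,d\mu=0,\qquad \gamma=\int\varphi\psi\,d\mu>0.$$
This is possible because $\psi$ is not constant on $[-1,1]$. Put $\mu_\theta=(1+\theta\varphi)\mu$. Suppose the neighbors of $i$ are independent with laws $\mu_{\theta_j}$, $0\le\theta_j<1$, and let $\bar\theta$ be the average of the $\theta_j$. There are $c_1,\theta_*>0$ such that, for any fixed $\theta_0>0$ and large $z$,
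$$P\big(\hat\delta_i<e^{-z(I-c_1\bar\theta)}\big)\le e^{-c_1\bar\theta^2z}\qquad(\theta_0\le\bar\theta\le\theta_*). \tag{16}$$

To see this, take $a=\gamma\bar\theta/(12\beta+4)$ and choose $b$ so that $M_b$ has mean $e_d+3a$. For small $\bar\theta$, $b$ is close to $b_*$, so $\int\varphi\psi_b\,d\mu\ge\gamma/2$. By (13), the mean of $H_b$ is
$$(\beta-b)(e_d+3a)-\int\psi_b\,d\mu_{\bar\theta}\le I+3\beta a-\gamma\bar\theta/2.$$
The summands of $M_b$, $H_b$ and $V$ have uniformly bounded exponential moments. By Chernoff's bound, all three lie within $a$ of their means, except with probability $Ke^{-ca^2z}$. Equation (12) then gives $\hat\delta_i\ge e^{-z(I-\gamma\bar\theta/4)-o(z)}$, which proves (16).

*The path.* Fix $A\ge3^d$ with $c_19^{-d}A^2>2\cdot3^d$. Take $\theta_0$ small, and set
$$\theta=A\theta_0,\qquad\zeta=e^{-z(I-c_1\theta_0)},\qquad\Lambda=\lceil e^{2\cdot3^d\theta_0^2z}\rceil.$$
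Draw $y$ from equilibrium. Let $y_j^*=y_j$ if $|y_j|>R$, and otherwise draw $y_j^*$ independently from $\mu_\theta$ conditioned on $[-R,R]$. Then $y_j^*$ has law $\mu_\theta$. To *heat* a site is to replace $y_j$ by $y_j^*$.

List the sites of the tube $\{i_1\ge0,\ 0\le i_2,\dots,i_d\le\ell\}$ lexicographically as $v_0=0,v_1,\dots$. Put $n=\ell(\ell+1)^{d-1}$, so that $3^{-d}z\le n\le z$. Sites whose labels differ by at most $n$ are neighbors. Let $Y^k$ be $y$ with $v_k,\dots,v_{k+n-1}$ heated.

We go from $y$ to $Y^k$ by $n$ *creation steps*, heating one site at a time. We go from $Y^{k+1}$ to $Y^k$ by two *transport steps*, heating $v_k$ and then restoring $v_{k+n}$. A step at site $i$ is *fast* if $\hat\delta_i\ge\zeta$.

*Finding a seed.* Call $k\in\{4n,8n,\dots,4n\Lambda\}$ a *seed* if all its creation steps are fast. These events depend on disjoint boxes of at most $3^dz$ sites, so they are independent.

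If the $y_j$ in a box had law $\mu_{\theta_0}$, Eq. (16) would give a seed with probability at least $1/2$. The corresponding likelihood ratio has second moment at most $e^{3^d\theta_0^2z}$. By Cauchy–Schwarz, the true probability is at least $\frac14e^{-3^d\theta_0^2z}$. A seed therefore exists with probability tending to 1.

*Moving the droplet.* In a transport step the moving site has $n$ heated neighbors, so $\bar\theta\ge3^{-d}\theta$. By (16), one of the $8n\Lambda$ transport steps fails to be fast with probability at most $8z\Lambda e^{-c_19^{-d}\theta^2z}$. This tends to zero by the choice of $A$. With probability $1-o(1)$, fast steps thus lead from $y$ to $Y^0$.

*Bounding the correlation.* Consider any one of the at most $9z\Lambda$ steps, at site $i$. Nothing changes if $|y_i|>R$. Otherwise the pair $(y_i,y_i^*)$ has density at most 2 relative to two independent draws from $\mu$ conditioned on $[-R,R]$. The other sites have a likelihood ratio with second moment at most $e^{\theta^2z}$. Cauchy–Schwarz and (8) give
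$$E\big[\,|\text{change of }\bar g|\;1_{\rm fast}\big]\le K_R\,e^{\theta^2z/2}(\zeta t)^{-1/2}.$$
On $|y_0|\le R$, the configuration $Y^0$ is independent of $y_0$. Hence $E[m_0\bar g(Y^0)]\le\mu(|y|>R)$. Summing over all steps and using (9),
$$C(t)\le\mu(|y|>R)+o(1)+K_R\,z\Lambda\,e^{\theta^2z/2}(\zeta t)^{-1/2}.$$
Choosing $R$ large, we conclude that
$$\limsup z^{-1}\ln\tau\le I-c_1\theta_0+(4\cdot3^d+A^2)\,\theta_0^2.$$
For small $\theta_0$ the right side is below $I$. The part of the tube used has length $O(\ell\Lambda)$, so it also fits in a torus of side $e^{\vartheta z}$. This proves (15).

## Aging after a quench

We return to the infinite mean-field system of [9], quenched from infinite temperature to $0<T<T_d$. The one-site density $u_t$ relative to equilibrium obeys
$$\partial_tu=L_{\delta(t)}u,\qquad \delta(t)=\Delta(\langle u_te\rangle),\qquad u_0\propto e^{\beta e}.$$
For every solution, the remaining mobility $\sigma(t)=\int_t^\infty\delta(t')\,dt'$ is finite, and the law of $y$ converges to a law $G$ with a density. Furthermore,
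$$\boxed{\,\lim_{t_w\to\infty}\ \sup_{t\ge0}\Big|C(t_w,t_w+t)-\int\big[m^2+(1-m^2)e^{-rt}\big]\,dG\Big|=0\,} \tag{17}$$
The plateau $q_{EA}=\int m^2dG$ is positive, and in this limit the correlation never leaves it. Freezing through an integrable mobility was found earlier, by matched expansions, in the Hébraud–Lequeux model [11].

Whenever $\delta(t)>0$ we have $\langle(u_t-1)e\rangle>(\beta-\beta_d)/2$, so $\mathrm{Var}\,u_t\ge(\beta-\beta_d)^2/2$. The evolution contracts the $L^4$ norm, which makes the tails of $u_t^2$ uniformly small. Hence $\mathrm{Var}_R\,u_t\ge c$ at those times, for a large fixed $R$. By (4),
$$\delta(t)\le KD_{\delta(t)}(u_t)=-\frac K2\frac d{dt}\|u_t\|^2,$$
so $\sigma(0)<\infty$.

Let $U$ be the propagator of observables from $t_w$ to $t_w+t$. For $f=f(y)$, the backward equation $\partial_{t'}h=-L_{\delta(t')}h$ with final value $f$ gives
$$-\partial_{t'}\|h-f\|^2=2D_\delta(f,h)-2D_\delta(h)\le D_\delta(f)/2.$$
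With (5), this yields
$$\|Uf-f\|\le K\,\mathrm{Lip}(f)\sqrt{\sigma(t_w)}. \tag{18}$$
Since $\|u_t\|$ is bounded, the law of $y$ converges, and its limit has a density.

The acceptance probability is $\beta$-Lipschitz in $y'$. Therefore $\|(L_\delta-L_0)h\|\le K\sqrt\delta\,(\sup|h|+\mathrm{Lip}\,h)$. Also $e^{tL_0}[(s-m)f]=e^{-rt}(s-m)f$, with $r\ge1$. For bounded Lipschitz $f$, Duhamel's formula and Cauchy–Schwarz in time give
$$\big\|U[(s-m)f]-e^{-rt}(s-m)f\big\|\le K(\sup|f|+\mathrm{Lip}\,f)\sqrt{\sigma(t_w)}. \tag{19}$$
Taking $f=m$ in (18) and $f=1$ in (19), we find, uniformly in $t$,
$$s\,Us=m^2+(1-m^2)e^{-rt}+(s-m)\,m\,(1-e^{-rt})+O\big(\sqrt{\sigma(t_w)}\big)$$
in $L^2$. Average this with $u_{t_w}$. The first two terms converge to their $G$-average by (18). The third tends to zero by (19), applied between $t_w/2$ and $t_w$. All Lipschitz constants are bounded uniformly in $t$, so (17) follows.

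The decay below the plateau reported in [9] is thus preasymptotic. So is the sector $C<q_{EA}$ on which an effective temperature was measured, since its width shrinks to zero. This does not conflict with the simulations, which were run at finite size and waiting time. The argument uses only that $\Delta\in[0,1]$ vanishes for $\epsilon\le e_d$, so no other choice of such a mobility law restores permanent aging.

## Conclusion

At finite connectivity, the threshold of the local energy model produces a power law, a rounding window and an activated regime, all described by Eq. (11). Below $T_d$, the explicit barrier $I$ governs the fully connected system and the high-dimensional lattice. In fixed dimension, mobile droplets lower it strictly.

We have not determined the exact barrier in that last case, which lies in $[(\beta-\beta_d)^2/4,\,I)$. The rate at which $\sigma(t)$ vanishes after a quench also remains open.
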